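\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\level}{\mathsf{level}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title{Openness of level loci via the calculus of fractions}
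\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Liu, and Shaul proved that, in a compactly generated triangulated category with a central ring action, the primes at which a compact object has level at most $n$ form an open set. We prove their theorem by a short induction that uses only the definition of level and the description of morphisms in a Verdier quotient as fractions. The argument applies to any family of Verdier quotients in which the vanishing of an object is an open condition.
\end{abstract}

\maketitle

\section{Introduction}

Many homological conditions that hold at a prime ideal continue to hold nearby. Freeness and finiteness of projective dimension, for a finitely generated module over a commutative Noetherian ring, are familiar examples. In a triangulated category, the role of projective dimension is played by the \emph{level} of Avramov, Buchweitz, Iyengar, and Miller \cite{ABIM}, which counts the extensions required to obtain an object from a given subcategory; see \ref{level}.

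Letz \cite[Proposition 3.5]{Letz} showed that an upper bound on level is an open condition in the bounded derived category of a commutative Noetherian ring. Dey, Liu, and Shaul \cite[Theorem 1.1]{DLS} extended this to the linear triangulated categories of Benson, Iyengar, and Krause \cite{BIK}. The purpose of this note is to give an elementary proof of their theorem, which reads as follows.

\begin{theorem}\label{T1}
(See \ref{main}) Suppose that a graded-commutative Noetherian ring $R$ acts on a compactly generated triangulated category $\T$. Let $\C\subseteq\T^c$ be a triangulated subcategory, $\G\subseteq\C$ a full subcategory, and $X\in\C$. Then
$$
\{\p\in\Spec(R)\mid \level^{\G}_{\C_\p}(X)\leq n\}
$$
is open in $\Spec(R)$ for every $n\geq 0$, and so is $\{\p\in\Spec(R)\mid \level^{\G}_{\C_\p}(X)<\infty\}$.
\end{theorem}

Here $\T^c$ consists of the compact objects, and $\C_\p$ is the Verdier quotient of $\C$ described in \ref{localization}.

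The two earlier proofs, which are the only ones we know of, identify the locus with the vanishing locus of a single morphism. Letz obtains that morphism from the proof of the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}. Dey, Liu, and Shaul obtain it from an Adams resolution in $\T$. They then need to compute morphisms in the localizations, to show that Adams resolutions localize, and to compare levels along fully faithful functors. They also use Neeman's localization theorem \cite{Neeman92}, the converse ghost lemma, and a theorem of Bondal and Van den Bergh \cite[Proposition 2.2.4]{BvdB}.

None of these ingredients is used here. We stay inside $\C$ and its quotients, and express the locus for $n$ as a union of intersections of loci for $0$ and $n-1$; see formula \eqref{recursion}. The ring enters only when $n=0$, so the same induction gives a more general statement.

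\begin{theorem}\label{T2}
(See \ref{general}) Let $(\cD_x)_{x\in S}$ be a family of thick subcategories of an essentially small triangulated category $\C$, indexed by a topological space $S$. If $\{x\in S\mid Y\in\cD_x\}$ is open for every $Y\in\C$, then $\{x\in S\mid\level^{\G}_{\C/\cD_x}(X)\leq n\}$ is open for all $X\in\C$, $\G\subseteq\C$, and $n\geq0$.
\end{theorem}

The guiding idea is the classical one of spreading out finite data from a point to a neighborhood \cite[\S 8]{EGA}. The tool is Verdier's calculus of fractions \cite{Verdier}. Lifting triangles along a quotient functor is a familiar device in the study of generation; see, for instance, \cite{DLM}. Our contribution is the observation that these suffice for Theorem \ref{T1}.

Section \ref{notation} collects the definitions. Section \ref{openness} contains the proofs, followed by examples.

\section{Notation and preliminaries}\label{notation}

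All subcategories are full. The suspension is denoted by $\Sigma$, and $\Cone(f)$ is the third object of an exact triangle on a morphism $f$.

\begin{chunk}\label{level}
\textbf{Levels.} Let $\G$ be a subcategory of a triangulated category $\C$. Write $\add^\Sigma_\C(\G)$ for the class of finite, possibly empty, direct sums of objects $\Sigma^iG$ with $G\in\G$ and $i\in\Z$. Let $\thick^0_\C(\G)$ consist of the zero objects, and $\thick^1_\C(\G)$ of the direct summands of objects in $\add^\Sigma_\C(\G)$. For $n\geq2$, an object $X$ lies in $\thick^n_\C(\G)$ when there is an exact triangle
$$
X_1\to X\oplus X'\to X_2\to\Sigma X_1
$$
with $X_1\in\thick^1_\C(\G)$ and $X_2\in\thick^{n-1}_\C(\G)$. These subcategories are closed under isomorphisms and increase with $n$. The \emph{level} $\level^\G_\C(X)$ is the least $n$ with $X\in\thick^n_\C(\G)$, or $\infty$ if there is none \cite[2.3]{ABIM}.

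For every $n\geq1$, the definition can be restated as follows.
\begin{itemize}
\item[(L)] $\level^\G_\C(X)\leq n$ if and only if there is a morphism $u\colon G\to X\oplus X'$ with $G\in\add^\Sigma_\C(\G)$, $X'\in\C$, and $\level^\G_\C(\Cone(u))\leq n-1$.
\end{itemize}
Indeed, for $n=1$ both sides say that $X\oplus X'\cong G$ for some $X'$ and $G$. For $n\geq2$, the ``if'' part is immediate. For the converse, take a triangle as above and choose $X_1'$ with $X_1\oplus X_1'\cong G\in\add^\Sigma_\C(\G)$. The direct sum of $X_1\to X\oplus X'$ and $\id_{X_1'}$ is then a morphism $G\to X\oplus(X'\oplus X_1')$ with cone $X_2$.
\end{chunk}

\begin{chunk}\label{Verdier}
\textbf{Verdier quotients.} Let $\cD$ be a thick subcategory of $\C$. The quotient functor $Q\colon\C\to\C/\cD$ is exact and is the identity on objects, so we use the same notation for objects and subcategories on both sides. We need two standard facts; see \cite[Section 2.1]{NeemanBook}.
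\begin{itemize}
\item[(V1)] An object is zero in $\C/\cD$ if and only if it belongs to $\cD$.
\item[(V2)] The morphisms $Y\to Z$ in $\C/\cD$ are exactly the fractions $Q(f)Q(s)^{-1}$, where $Y\xleftarrow{s}W\xrightarrow{f}Z$ is a diagram in $\C$ with $\Cone(s)\in\cD$.
\end{itemize}
\end{chunk}

\begin{chunk}\label{localization}
\textbf{Localization at a prime.} For a graded-commutative ring $R$, the space $\Spec(R)$ consists of the homogeneous primes. Its closed sets are the sets $V(I)=\{\p\mid I\subseteq\p\}$ with $I$ a homogeneous ideal. Graded modules are localized at $\p$ by inverting the homogeneous elements outside $\p$.

Put $\Hom^*_\T(X,Y)=\bigoplus_{i\in\Z}\Hom_\T(X,\Sigma^iY)$. An action of $R$ on $\T$ consists of graded ring homomorphisms $\varphi_X\colon R\to\Hom^*_\T(X,X)$ satisfying $\varphi_Y(r)\circ f=(-1)^{|r||f|}f\circ\varphi_X(r)$ for all homogeneous $r\in R$ and $f\in\Hom^*_\T(X,Y)$. The rule $r\cdot f=\varphi_Y(r)\circ f$ makes $\Hom^*_\T(X,Y)$ a graded $R$-module.

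Let $\T$ be compactly generated, so that $\T^c$ is essentially small, and let $\C\subseteq\T^c$ be a triangulated subcategory. As in \cite{BIK} and \cite[3.2]{DLS}, each $\p\in\Spec(R)$ determines the thick subcategory
$$
\C_{Z(\p)}=\{Y\in\C\mid\Hom^*_\T(C,Y)_\q=0\text{ for all }C\in\T^c\text{ and all }\q\subseteq\p\text{ in }\Spec(R)\}
$$
of $\C$. One sets $\C_\p=\C/\C_{Z(\p)}$.
\end{chunk}

\section{Openness of level loci}\label{openness}

We first treat an arbitrary family of quotients, and then specialize to the localizations $\C_\p$.

\begin{theorem}\label{general}
Let $\C$ be an essentially small triangulated category, $S$ a topological space, and $(\cD_x)_{x\in S}$ a family of thick subcategories of $\C$. Assume that $\{x\in S\mid Y\in\cD_x\}$ is open for every $Y\in\C$. Fix a subcategory $\G\subseteq\C$. Then
$$
U_n(X)=\{x\in S\mid\level^\G_{\C/\cD_x}(X)\leq n\}
$$
is open for every $n\geq0$ and every $X\in\C$.
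\end{theorem}

\begin{proof}
We use induction on $n$, for all objects at once. By (V1), $U_0(X)=\{x\in S\mid X\in\cD_x\}$, which is open by assumption. For $n\geq1$, we claim that
\begin{equation}\label{recursion}
U_n(X)=\bigcup_{G\xleftarrow{\,s\,}W\xrightarrow{\,f\,}X\oplus X'}U_0(\Cone(s))\cap U_{n-1}(\Cone(f)),
\end{equation}
where the union runs over all diagrams in $\C$ of the indicated shape with $G\in\add^\Sigma_\C(\G)$. The right side is open by induction, so the claim proves the theorem.

Fix $x\in S$. The functor $Q\colon\C\to\C/\cD_x$ is the identity on objects and preserves finite direct sums and suspensions. Hence (L), applied in $\C/\cD_x$, says that $x\in U_n(X)$ if and only if, for some $G\in\add^\Sigma_\C(\G)$ and $X'\in\C$, there is a morphism $u\colon G\to X\oplus X'$ in $\C/\cD_x$ whose cone has level at most $n-1$.

By (V2), the morphisms $G\to X\oplus X'$ in $\C/\cD_x$ are exactly the fractions $u=Q(f)Q(s)^{-1}$ given by diagrams as in \eqref{recursion} with $x\in U_0(\Cone(s))$. Since $Q(s)$ is invertible and $Q$ is exact, $\Cone(u)\cong\Cone(f)$ in $\C/\cD_x$. Thus the cone of $u$ has level at most $n-1$ precisely when $x\in U_{n-1}(\Cone(f))$. This proves \eqref{recursion}.
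\end{proof}

\begin{corollary}\label{main}
Let $R$, $\T$, $\C$, $\G$, and $X$ be as in Theorem \ref{T1}. The sets
$$
\{\p\mid\level^\G_{\C_\p}(X)\leq n\}\quad(n\geq0)\qquad\text{and}\qquad\{\p\mid\level^\G_{\C_\p}(X)<\infty\}
$$
are open in $\Spec(R)$.
\end{corollary}

\begin{proof}
Let $Y\in\C$. If $Y\in\C_{Z(\p)}$, then taking $C=Y$ and $\q=\p$ in the definition shows that $\varphi_Y(r)=r\cdot\id_Y=0$ for some homogeneous $r\notin\p$. Conversely, such an $r$ annihilates every module $\Hom^*_\T(C,Y)$ and lies outside every $\q\subseteq\p$, so $Y\in\C_{Z(\p)}$. Therefore
$$
\{\p\mid Y\in\C_{Z(\p)}\}=\Spec(R)\setminus V(\ker\varphi_Y)
$$
is open. Theorem \ref{general}, with $S=\Spec(R)$ and $\cD_\p=\C_{Z(\p)}$, gives the first assertion. The second follows by taking the union over $n$.
\end{proof}

\begin{remark}
The description of $\C_{Z(\p)}$ by annihilators is well known; compare \cite[Section 3]{Matsui} and \cite[3.3]{DLS}. The proof does not use that $R$ is Noetherian. Compact generation serves only to make $\C$ essentially small.
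\end{remark}

\begin{example}
Let $R$ be a commutative Noetherian ring and $\C=\D^f_b(R)$ the bounded derived category of finitely generated modules. Put $\cD_\p=\{Y\mid Y_\p\cong0\}$. The hypothesis of Theorem \ref{general} holds because finitely generated modules have closed support. Localization induces an equivalence $\C/\cD_\p\simeq\D^f_b(R_\p)$ by \cite[Lemma 3.2(2)]{Matsui}. So Letz's result follows, without embedding $\C$ in a compactly generated category.
\end{example}

\begin{example}
Let $\C$ be an essentially small tensor triangulated category. The points of its Balmer spectrum $\Spc(\C)$ are thick subcategories $\mathcal P$, and the sets $\{\mathcal P\mid Y\in\mathcal P\}$ are open by definition \cite[Definition 2.1]{Balmer}. By Theorem \ref{general}, the set $\{\mathcal P\in\Spc(\C)\mid\level^\G_{\C/\mathcal P}(X)\leq n\}$ is open for all $X$, $\G$, and $n$.
\end{example}

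\begin{remark}
The method of \cite{DLS} also shows that $\level^\G_\C(X)$ is the supremum of the local levels \cite[Proposition 3.17]{DLS}. That is a separate statement, which we neither use nor reprove, and it fails in the generality of Theorem \ref{general}.

For example, let $S$ be the projective line over a field, $\C=\D^b(\operatorname{coh}S)$, $\cD_x=\{Y\mid Y_x\cong0\}$, and $\G=\{\cO\}$. For each $x$, a linear form not vanishing at $x$ gives a morphism $\cO(-1)\to\cO$ with cone in $\cD_x$. Thus $\cO(-1)$ has level at most $1$ in every $\C/\cD_x$. Its level in $\C$ is infinite, because $\Hom^*_\C(\cO,\cO(-1))=0$.
\end{remark}

\end{document}
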